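\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\we}{\wedge}
\renewcommand{\d}{{\rm d}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Closed one-forms and critical loci]{Closed one-forms and critical loci of master functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hyperplane arrangement, master function, critical locus, singular subspace}
\subjclass[2020]{Primary 32S22; Secondary 52C35}

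\begin{abstract}
Let $\Phi$ be a master function of a complex hyperplane arrangement, and suppose that $\d\log\Phi$ lies in a rational space $D$ of logarithmic one-forms whose longest nonzero products have $p$ factors. Cohen, Denham, Falk and Varchenko proved that, outside an exceptional set, the critical locus of $\Phi$ has codimension at most $p$ and is made up of common level sets of rational master functions. We give a short proof, based on one contraction of the identity $\d(\d\log\Phi)=0$. It yields their theorem for every form in $D$, and describes the critical locus outside a smaller exceptional set, which depends only on $D$. As a complement, we show that a general form in $D$ has a zero outside this set exactly when every hyperplane of $D$ contains $p$ forms with nonzero product.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\ldots,f_n$ be polynomials of degree one on $\C^\ell$ with distinct zero sets. These hyperplanes form an arrangement $\A$, whose complement we call $U$. A {\em master function} is a product $\Phi=\prod_j f_j^{\lambda_j}$ with complex exponents. Its critical locus is the zero set of the one-form $\omega=\d\log\Phi$,
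\[
\crit(\Phi)=V(\omega)=\{x\in U\mid \omega(x)=0\}.
\]
The forms $\d\log f_j$ generate a graded algebra $A^\cdot$ of differential forms on $U$, the Orlik-Solomon algebra.

When $\A$ is essential and the exponents are generic, $\crit(\Phi)$ is finite \cite{Var95,OT95}. For special exponents it may have positive dimension, and this is related to the vanishing of products in $A^\cdot$. Codimension bounds in terms of resonance, for zero loci that extend beyond $U$, are proved in \cite{CDFV11,Dim10}.

Cohen, Denham, Falk and Varchenko \cite{CDFV} describe the critical locus in $U$ itself. In their terminology, the {\em rank} of a subspace $D\subseteq A^1$ of dimension $q$ is the greatest number $p$ of elements of $D$ with nonzero product, and $D$ is {\em singular} if $p<q$. It is {\em rational} if it has a basis $\Lambda=(\d\log\Phi_1,\ldots,\d\log\Phi_q)$ in which the master functions $\Phi_i$ have integer exponents. Such a basis gives a morphism
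\[
\Phi_\Lambda=(\Phi_1,\ldots,\Phi_q)\colon U\to(\C^*)^q.
\]
Let $Z$ be the closure of its image, and let $S_\Lambda\subseteq U$ consist of the singular points of $\Phi_\Lambda$ and the points lying over singular points of $Z$. Their main theorem says that, for $\d\log\Phi\in D$, the set $\crit(\Phi)$ contains the preimage of the zero locus of a one-form on $Z$, and agrees with it outside $S_\Lambda$. Consequently $\crit(\Phi)-S_\Lambda$ is a union of fibers, and $\crit(\Phi)$ has codimension at most $p$ unless it lies in $S_\Lambda$ \cite[Theorem 3.5, Corollaries 3.6 and 3.7]{CDFV}. Their abstract states the result for general $\omega\in D$, with components described by level sets of $p$ rational master functions.

The proof in \cite{CDFV} starts from the image. It computes $\dim Z$ with transcendence bases and K\"ahler differentials (the implicit function theorem is mentioned as an alternative), constructs a one-form on a projective model of $Z$, and pulls back its zeros. We work on $U$ instead. Where $p$ forms $\eta_i=\d\log\Phi_i$ are independent, we can write $\omega=\sum g_i\eta_i$. Because $\omega$ is closed, the $g_i$ are locally constant on the common level sets of these $p$ functions. Hence $\crit(\Phi)=\{g_1=\cdots=g_p=0\}$ is there a union of components of level sets, and these have codimension $p$. This single step gives both the level sets and the codimension bound, with no use of $Z$, its singularities, or field theory. The statements about general $\omega$ and about $Z$ then take one dimension count each.

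The computation with the $g_i$ is classical. It is the first step in the proof of the Castelnuovo-de Franchis theorem and of its extensions by Catanese \cite{Cat91} and Bauer \cite{Bau97}. Our point is that this step alone controls critical loci. The codimension bound, without the level sets, can also be had by counting equations, as in \cite[Proposition 2.1]{CDFV}. The incidence variety used for general $\omega$ comes from Orlik and Terao \cite{OT95}, and the chain rule step that ends the proof of Theorem~\ref{thm:image} is the one in \cite{CDFV}. None of these results is assumed below.

Section 2 contains the statement about closed forms and two examples. Section 3 proves the theorem. Section 4, which is not needed for that proof, determines when the general critical locus has a component outside the exceptional set. We do not revisit the results of \cite{CDFV} on multinets and tropicalization.

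\section{Vanishing products and zeros of closed one-forms}

\subsection{The rank of a subspace}
Let $D\subseteq A^1$ have rank $p$ and basis $\eta_1,\ldots,\eta_q$. For $x\in U$ put
\[
D(x)=\{\eta(x)\mid\eta\in D\}\subseteq T_x^*U.
\]
A product of one-forms is nonzero exactly when its factors are independent at some point. So $p$ is the maximum of $\dim D(x)$, and
\[
S_D=\{x\in U\mid \dim D(x)<p\}
\]
is a proper closed subvariety of $U$. For each $p$-element subset $I\subseteq\{1,\ldots,q\}$, let $U_I$ be the Zariski-open set on which the $\eta_i$, $i\in I$, are independent. Then $U-S_D=\bigcup_I U_I$.

\subsection{Zeros of closed forms}
For a one-form $\omega$ on a manifold $M$, let $V(\omega)$ be the set of points $x$ where the covector $\omega(x)\in T_x^*M$ is zero.

\begin{proposition}\label{prop:closed}
Let $\eta_1,\ldots,\eta_p,\omega$ be closed holomorphic one-forms on a complex manifold $M$. Suppose $\psi=\eta_1\we\cdots\we\eta_p$ has no zeros and $\omega\we\psi=0$. Let $L\subseteq M$ be a connected submanifold on which every $\eta_i$ pulls back to zero. Then $\omega$ pulls back to zero on $L$, and $L$ is either contained in $V(\omega)$ or disjoint from it.
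\end{proposition}

\begin{proof}
The hypotheses on $\psi$ give $\omega=\sum_{i=1}^p g_i\eta_i$ with $g_i$ holomorphic, which proves the first assertion. Since the forms are closed,
\[
\sum_{i=1}^p \d g_i\we\eta_i=0.
\]
Contract with a vector $v$ tangent to $L$. As $\eta_i(v)=0$, we get $\sum_i \d g_i(v)\,\eta_i=0$, so $\d g_i(v)=0$ for all $i$. Thus the functions $g_i$ are constant on $L$, and $V(\omega)$ is their common zero set.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:braid}
The braid arrangement of \cite[Example 2.6]{CDFV} has affine equation $xy(x-1)(y-1)(x-y)=0$. Both
\[
t=\frac{x(y-1)}{y(x-1)}\qquad\text{and}\qquad 1-t=\frac{x-y}{y(x-1)}
\]
are master functions. Their logarithmic differentials span a subspace $D$ of rank one, and $S_D=\emptyset$ because $\d\log t$ has no zeros. For $\Phi=t^a(1-t)^b$,
\[
\d\log\Phi=g\,\d\log t,\qquad g=\frac{(a+b)t-a}{t-1}.
\]
So $\crit(\Phi)$ is the level set $t=a/(a+b)$ when $ab(a+b)\neq0$.
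\end{example}

\begin{example}\label{ex:empty}
For the arrangement $x(x-1)y=0$ in $\C^2$, the subspace $D=A^1$ has $q=3$ and $p=2$. The function $x^a(x-1)^by^c$ has no critical points if $c\ne0$. Thus the general critical locus of a rational singular subspace may be empty, as \cite[Corollary 3.6]{CDFV} allows.
\end{example}

\section{Rational subspaces}

From now on $D$ is a rational subspace of rank $p$, with basis $\Lambda=(\eta_1,\ldots,\eta_q)$, where $\eta_i=\d\log\Phi_i$ and the $\Phi_i$ have integer exponents. We write
\[
\omega=\d\log\Phi=\sum_{i=1}^q a_i\eta_i,\qquad a_i\in\C.
\]
A statement holds for {\em general} $\omega$ if it holds on a dense Zariski-open subset of $D$.

We use the theorem on the dimension of fibers \cite[\S I.8]{Mum}: for a dominant morphism $X\to X'$ of irreducible varieties, every component of a nonempty fiber has dimension at least $\dim X-\dim X'$, and over a dense open subset of $X'$ the fibers are nonempty and all their components have exactly this dimension.

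\subsection{Level sets}
The map $(\Phi_i)_{i\in I}\colon U_I\to(\C^*)^p$ is a submersion. Call a connected component of one of its fibers an {\em $I$-leaf}, or simply a {\em leaf}. A leaf is a smooth irreducible variety of codimension $p$. Its closure in $U$ is an irreducible component of an intersection $\bigcap_{i\in I}\{\Phi_i=c_i\}$ of level sets of $p$ rational master functions.

\begin{theorem}\label{thm:leaves}
Let $\omega=\d\log\Phi\in D$.
\begin{enumerate}
\item[(i)] For each $I$, the set $\crit(\Phi)\cap U_I$ is a union of $I$-leaves. Every irreducible component of $\crit(\Phi)$ not contained in $S_D$ has codimension at most $p$.
\item[(ii)] For general $\omega$, every such component has codimension $p$ and is the closure of a single leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first assertion is Proposition~\ref{prop:closed}, with $M=U_I$, $\psi=\bigwedge_{i\in I}\eta_i$, and $L$ an $I$-leaf. Given a component $X\not\subseteq S_D$, choose a point of $X$ outside $S_D$ and outside the other components. A leaf through this point is irreducible and lies in $\crit(\Phi)$, so it lies in $X$.

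(ii) For $x\notin S_D$, the space $K_x=\{\eta\in D\mid\eta(x)=0\}$ has dimension $q-p$. Hence
\[
\Sigma=\{(x,\eta)\mid x\in U-S_D,\ \eta\in K_x\}
\]
is a vector bundle over $U-S_D$, irreducible of dimension $\ell+q-p$. The fiber of the projection $\pi\colon\Sigma\to D$ over $\omega$ is $\crit(\Phi)-S_D$. For general $\omega$ it is therefore empty or of pure dimension $\ell-p$. In the second case each $X$ as above has the same dimension as the leaf it contains, and so is its closure.
\end{proof}

\subsection{The image}
Since $\d\Phi_i=\Phi_i\eta_i$, the differential of $\Phi_\Lambda$ at $x$ has rank $\dim D(x)$. So the singular locus of $\Phi_\Lambda$, where this rank is not maximal, is $S_D$. With $Z$ the Zariski closure of $\Phi_\Lambda(U)$ in $(\C^*)^q$, we have
\[
S_\Lambda=S_D\cup\Phi_\Lambda^{-1}(\Sing Z),
\]
a proper closed subset of $U$. Let $\tau=\sum_{i=1}^q a_i\,\d z_i/z_i$, and let $V_Z(\tau)$ be the set of $y\in Z$ such that $\tau$ vanishes on the Zariski tangent space $T_yZ$. (The variety $\overline Y$ and the form $\tau_a$ of \cite{CDFV} restrict to $Z$ and $\tau$ in the torus, where $\Phi_\Lambda$ takes its values.)

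\begin{theorem}[{\cite[Corollary 3.2 and Theorem 3.5]{CDFV}}]\label{thm:image}
The variety $Z$ has dimension $p$, and for every $\omega=\d\log\Phi\in D$,
\[
\Phi_\Lambda^{-1}(V_Z(\tau))\ \subseteq\ \crit(\Phi)\ \subseteq\ \Phi_\Lambda^{-1}(V_Z(\tau))\cup S_\Lambda.
\]
\end{theorem}

\begin{proof}
By the first assertion of Proposition~\ref{prop:closed}, applied to each $\eta_j$, the map $\Phi_\Lambda$ is constant on leaves. So the nonempty fibers of the dominant morphism $U-S_D\to Z$ have dimension at least $\ell-p$, and $\dim Z\le p$.

Let $x\in U$ and $y=\Phi_\Lambda(x)$. The covector $\omega(x)$ is the composite
\[
T_xU\xrightarrow{\ \d\Phi_\Lambda\ }T_yZ\xrightarrow{\ \tau\ }\C,
\]
which gives the first inclusion. If $x\notin S_\Lambda$, the first arrow has rank $p$ and its target has dimension $\dim Z\le p$. So $\dim Z=p$ and the arrow is onto, which gives the second inclusion.
\end{proof}

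\begin{corollary}[{\cite[Corollaries 3.6 and 3.7]{CDFV}}]\label{cor:fibers}
Let $\d\log\Phi\in D$. Either $\crit(\Phi)\subseteq S_\Lambda$ or $\codim\crit(\Phi)\le p$. The whole fiber of $\Phi_\Lambda$ through any point of $\crit(\Phi)-S_\Lambda$ lies in $\crit(\Phi)$. In particular, $\crit(\Phi)-S_\Lambda$ is a union of fibers of the restriction of $\Phi_\Lambda$ to $U-S_\Lambda$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:leaves}(i), since $S_D\subseteq S_\Lambda$. The others follow from the two inclusions of Theorem~\ref{thm:image}.
\end{proof}

\begin{remark}
The codimension bound in Theorem~\ref{thm:leaves}(i) does not require $D$ to be rational. For any $D$, local branches of the $\Phi_i$, $i\in I$, cut out a germ of a submanifold of codimension $p$ through each point of $U_I$, and Proposition~\ref{prop:closed} applies to this germ.
\end{remark}

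\subsection{Examples}
The first example shows that replacing $S_\Lambda$ by $S_D$ is a gain. The second shows that $S_D$ cannot be omitted.

\begin{example}[Example~\ref{ex:braid}, continued]
Choose the basis with $\Phi_\Lambda=(t^3,(1-t)^3)$. Let $\zeta=e^{\pi i/3}$, so that $1-\zeta=\bar\zeta$. The critical locus of $\Phi=t^{\zeta}(1-t)^{\bar\zeta}$ is the curve $t=\zeta$. This curve and the curve $t=\bar\zeta$ both map to $(-1,-1)$, so $\crit(\Phi)$ contains no whole fiber. By Corollary~\ref{cor:fibers} it lies in $S_\Lambda$. Theorem~\ref{thm:leaves}(i) still describes it, because $S_D=\emptyset$.
\end{example}

\begin{example}
The following subarrangement of the Hessian arrangement appears in \cite[Example 3.17]{CDFV}. Let $\epsilon=e^{2\pi i/3}$. Each of the cubics $P_k=x^3+y^3+1-3\epsilon^kxy$, $k=0,1,2$, is a product of three linear factors. The master functions $\Phi_1=P_1/P_0$ and $\Phi_2=P_2/P_0$ depend only on $s=xy/(x^3+y^3+1)$, so $p=1$. Near the origin $\omega=h(s)\,\d s$, with $h(0)=3a_1(1-\epsilon)+3a_2(1-\epsilon^2)$. The origin is a nondegenerate critical point of $s$, hence an isolated point of $\crit(\Phi)$ for general $\omega$.
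\end{example}

\section{Existence of critical points}

It remains to separate the behavior of Example~\ref{ex:braid} from that of Example~\ref{ex:empty}. Sufficient conditions, in terms of the equations of $Z$, are given in \cite[Corollary 3.15 and Proposition 4.2]{CDFV}. For general $\omega$ there is a necessary and sufficient condition in terms of $A^\cdot$ alone.

\subsection{Independent exponents}
The next lemma is the residue argument of Ax and Rosenlicht \cite{Ax71,Ros76}.

\begin{lemma}\label{lem:residue}
If $a_1,\ldots,a_q$ are linearly independent over $\Q$, then $\Phi_\Lambda$ is constant on each irreducible component of $\crit(\Phi)$. In particular, the conclusion of Theorem~\ref{thm:leaves}(ii) holds for $\omega$.
\end{lemma}

\begin{proof}
Otherwise some $\Phi_k$ is nonconstant on an irreducible curve in $\crit(\Phi)$, and so has a zero $c$ on the smooth projective model of that curve. The pullback of $\omega$ to the model is zero. Its residue at $c$ is $\sum_i a_i\ord_c(\Phi_i)$, so we obtain a nontrivial integer relation among the $a_i$, a contradiction. It follows that a component meeting $U_I$ meets it inside a single $I$-leaf, and Theorem~\ref{thm:leaves}(i) gives the last statement.
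\end{proof}

\subsection{The hyperplane condition}
The question is whether $Z$ has nonzero maximum likelihood degree, in the language of \cite{Huh13,BW15}. The answer is analogous to Weissauer's criterion for degenerate Gauss maps in abelian varieties \cite{Wei11}.

\begin{theorem}\label{thm:exist}
The set $\crit(\Phi)-S_D$ is nonempty for general $\omega\in D$ if and only if every linear hyperplane of $D$ has rank $p$.
\end{theorem}

\begin{proof}
The first condition says that $\pi\colon\Sigma\to D$ is dominant. Let $D'$ be a hyperplane of $D$. For $x\notin S_D$, we have $\dim D'(x)<p$ exactly when $K_x\subseteq D'$. Therefore $D'$ has rank less than $p$ exactly when $\pi(\Sigma)\subseteq D'$. This proves necessity.

Conversely, suppose $\pi(\Sigma)$ lies in no hyperplane. An irreducible complex variety is not a countable union of proper closed subsets. So there is a point $(x,\omega)\in\Sigma$ such that the coordinates $a_i$ of $\omega$ satisfy no linear relation over $\Q$. By Lemma~\ref{lem:residue}, the nonempty fiber $\pi^{-1}(\omega)$ has dimension $\ell-p$. Hence the closure of $\pi(\Sigma)$ has dimension at least $\dim\Sigma-(\ell-p)=q$.
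\end{proof}

For example, the condition holds whenever $q>p$ and $\bigwedge^pD\to A^p$ is injective, and so for every singular subspace of rank one. When $Z$ is a hypersurface it can be read from the equation of $Z$.

\begin{corollary}
Suppose $q=p+1$, and let $P(z_1,\ldots,z_q)$ be an irreducible polynomial defining $Z$. Then $\crit(\Phi)-S_D$ is nonempty for general $\omega\in D$ if and only if the Newton polytope of $P$ has dimension $q$.
\end{corollary}

\begin{proof}
Differentiating $P(\Phi_\Lambda)=0$ shows that, for $x\notin S_\Lambda$, the line $K_x$ is spanned by the vector with coordinates $(z_i\,\partial P/\partial z_i)(\Phi_\Lambda(x))$. As $U-S_\Lambda$ is dense, $\pi(\Sigma)$ lies in the hyperplane $\sum_i w_ia_i=0$ exactly when $\sum_i w_iz_i\,\partial P/\partial z_i$ vanishes on $Z$. By degree, this polynomial is then a constant multiple of $P$. That happens exactly when $\sum_i w_im_i$ is constant on the exponent vectors $m$ of $P$. Now apply Theorem~\ref{thm:exist} and the first paragraph of its proof.
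\end{proof}

The linear syzygies $b_0+b_1z_1+\cdots+b_qz_q$ with all $b_i\ne0$, treated in \cite[Proposition 4.2]{CDFV}, are the case in which the Newton polytope is the standard simplex.

\end{document}
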